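# Unconditionally stable Eulerian BDF finite element methods on evolving domains: vanishing diffusion and hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eulerian time stepping combines a finite difference formula in time with an unfitted finite element method, and uses a ghost penalty to extend the solution to a narrow band. The analysis of this approach has relied on diffusion: the bounds in [Lou, Lehrenfeld, SIAM J. Numer. Anal. 60, 2022] grow like $\exp(cT/\nu)$ as the diffusivity $\nu$ tends to zero. We remove this dependence by changing only the facets and the weights of the ghost penalty. The resulting method is stable uniformly for $\nu\in[0,1]$, with no condition linking $\nu$, the time step $\tau$ and the mesh size $h$. With elements of degree $k$ and a formula of order $r$, the error for smooth solutions is $O(\tau^r+(h+\nu)^{1/2}h^k)$. The analysis covers BDF1 to BDF6, sectorial formulas of every order, and symmetric hyperbolic systems on moving Lipschitz domains. It remains valid when all first-order terms are treated explicitly.

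## 1. Introduction

Unfitted finite element methods solve partial differential equations on a moving domain without moving the mesh. In many of their applications, such as mass transport in droplets or sound in a moving container, diffusion is weak or absent. The time derivative can be discretized in three ways.

1. *Characteristic and ALE methods* [14, 15] compose earlier solutions with a flow map, which has to be computed.
2. *Space-time methods* integrate over the space-time domain. They have been analyzed for pure transport by Burman and Heimann [6] and for acoustics by Burman, Frei, Heimann and Reichle [3], in both cases for $\tau\simeq h$.
3. *Eulerian time stepping* applies a difference formula at fixed points and extends each solution slightly beyond the domain. A step costs about as much as a stationary unfitted problem. Lehrenfeld and Olshanskii [12] analyzed the implicit Euler version. Lou and Lehrenfeld [13] introduced a higher-order isoparametric version and analyzed it for BDF2. Other work treats Stokes flow [4, 22], conservative variants [18] and topological changes [17].

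We study the third class. All its fully discrete analyses known to us are parabolic. The energy gained by passing from one domain to the next is bounded by a trace inequality and absorbed by $\nu\|\nabla u\|^2$. This requires $\tau\lesssim\nu$ and produces the factor $\exp(cT/\nu)$. Lou and Lehrenfeld therefore assume that $\nu$ is of order one, and they point to computations in [22] which suggest that the method is not robust as $\nu\to0$. A transport estimate on a moving band is proved in [7], but for a method that is continuous in time. At higher order there is a second obstacle: BDF formulas of order $r\ge3$ are not A-stable, so they can be unstable for pure transport even on a fixed domain.

We show that one device removes both obstacles. The Eulerian stencil differs from the stencil along the flow by terms of order $\tau^r$ with $r+1$ derivatives. A penalty whose weight is the *square* of this defect absorbs it and still has consistency error $O(\tau^r)$.

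Several ingredients have precedents. The ghost penalty is due to Burman [1], and its direct form to Preuß [19]. Its use on all facets to stabilize transport follows [3, 6] and the continuous interior penalty method [2]. On fixed domains, that method was combined with explicit convection under CFL conditions in [5], and high-order artificial viscosity was used to stabilize Runge–Kutta methods in [21]. Our test functions are a variant of the multiplier technique of Nevanlinna and Odeh [16].

### Content and structure of the paper

The contributions are the following.

- Stability of a narrow-band Eulerian method, uniformly for $0\le\nu\le1$ and for all ratios $\tau/h$ (Theorem 6.4).
- The error bound $\tau^r+(h+\nu)^{1/2}h^k$ (Theorem 6.5). For $\nu\le h$, the spatial order $k+\frac12$ is the classical one for stabilized methods on fixed domains.
- Validity for arbitrary order in time, for symmetric hyperbolic systems, and for explicit first-order terms.
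- Validity under inexact quadrature on cut elements, without positivity of the weights (Corollary 6.6).

For the problem of [13] we need $k\ge r$. For general systems we need $k\ge r$ if $r$ is odd and $k\ge r+1$ if $r$ is even.

Section 2 states the problem, Section 3 collects notation, and Section 4 defines the method. Section 5 studies the ghost penalty and constructs a transfer operator between time levels. Section 6 contains the stability and error analysis. One technical proof is deferred to the appendix.

## 2. Mathematical model

Let $d\in\{2,3\}$ and $w\in C_c^\infty(\mathbb R^{d+1})^d$, and let $X(t,s)$ be the flow of $w$ from time $s$ to time $t$. Let $\Omega(0)$ be a bounded Lipschitz domain and $\Omega(t)=X(t,0)\Omega(0)$, with boundary $\Gamma(t)$ and outer normal $\mathbf n$. The closures of these domains lie inside a fixed polytope $\widetilde\Omega$. On $Q=\bigcup_{0<t<T}\Omega(t)\times\{t\}$ we seek an $\mathbb R^\kappa$-valued function $u$, with given initial value, such that
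$$
\partial_tu+\mathcal Au-\nu\Delta u=g,\qquad \mathcal Au=\sum_{i=1}^dA_i\partial_iu+A_0u, \tag{2.1}
$$
$$
\Lambda u=g_\Gamma,\qquad \nu(I-\Lambda^T\Lambda)\partial_{\mathbf n}u=0\qquad\text{on }\Gamma(t). \tag{2.2}
$$
Here $0\le\nu\le1$, and the data are continuous in time. The matrices $A_0,\dots,A_d$ are smooth and compactly supported in $\mathbb R^{d+1}$, and $A_1,\dots,A_d$ are symmetric.

**Assumption 2.1.** The matrix field $\Lambda$ is bounded and measurable, and it is uniformly Lipschitz in time along the trajectories of $w$ on $\Gamma$. With $A_\Gamma=\sum_i\mathbf n_i(A_i-w_iI)$, there is $c_\Lambda$ such that
$$
\xi^TA_\Gamma\xi\ge-c_\Lambda|\Lambda\xi|\,|\xi|\qquad\text{for all }\xi\in\mathbb R^\kappa .
$$

We call the transport *material* if $A_i=w_iI$ for $i=1,\dots,d$. The assumption covers the following cases.

- The problem of [12, 13]: $\mathcal Au=\operatorname{div}(wu)$ and $\Lambda=0$. The transport is material.
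- Dirichlet conditions, $\Lambda=I$, for any $\mathcal A$.
- Any symmetric hyperbolic system ($\nu=0$) with characteristic boundary conditions, where $\Lambda$ is the negative part of $A_\Gamma$. This includes transport with inflow and outflow, and Maxwell's equations.
- The acoustic system of [3], where $\Lambda$ projects onto the pressure or onto the normal velocity.

## 3. Preliminaries for the discretization

### 3.1. Finite element spaces and active meshes

Let $\mathcal T_h$ be a quasi-uniform simplicial mesh of $\widetilde\Omega$ with maximal diameter $h$. Let $V_h$ be the space of continuous $\mathbb R^\kappa$-valued piecewise polynomials of degree $k\ge1$, and $I_h$ the Lagrange interpolant. An upper index $n$ denotes evaluation at $t_n=n\tau$. We write $\|\cdot\|_G$, $\|\cdot\|_{l,G}$ and $|\cdot|_{l,G}$ for the $L^2(G)$ norm and the $H^l(G)$ norm and seminorm.

For an interior facet $F$, let $x_F$ be its barycenter and $\omega_F$ the union of its two elements. Let $v_1,v_2$ be the polynomials that represent $v$ on these elements, and set
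$$
[\![v]\!]_F=h^{-k-1}(v_1-v_2)|_{\omega_F},\qquad [v]_G^2=\sum_{\omega_F\cap G\ne\emptyset}\|[\![v]\!]_F\|_{\omega_F}^2 .
$$
Thus $[v]_G$ is a discrete $H^{k+1}$ seminorm.

Let $\phi^n$ be the signed distance to $\Gamma^n$, negative inside. Put $\Omega^n_R=\{\phi^n<R\}$ and $\Gamma_R^n=\{|\phi^n|<R\}$. With a fixed large parameter $M$ we define the lengths
$$
\rho=\tau+h,\qquad \ell=M\rho,\qquad\delta=M\ell .
$$
The *active mesh* consists of the elements that meet $\Omega^n_\delta$. The restriction of $V_h$ to it is $V_h^n$, and $\mathcal F^n$ is the set of *all* its interior facets.

**Remark 3.1 (Constants).** The constants $c$, $C$ and those hidden in $\lesssim$ are independent of $h$, $\tau$, $\nu$, the position of the boundary in the mesh, $M$, and the penalty parameter $\gamma$ introduced below. Constants $C_M$ and those in $\lesssim_M$ may depend on $M$. We always take $M$ sufficiently large, and then $\rho$ sufficiently small.

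The domains $\Omega(t)$ are uniformly Lipschitz, and $|\phi^n-\phi^m|\lesssim|t_n-t_m|$. Dropping the time index, we have $|\Gamma_R|\lesssim R$ and, for $0\le l\le k+1$ and $R\le1$,
$$
\|f\|_\Gamma\lesssim R^{-1/2}\|f\|_{\Gamma_R}+R^{1/2}\|\nabla f\|_{\Gamma_R}, \tag{3.1}
$$
$$
\|f\|_{l,\Omega}\lesssim\|f\|_\Omega^{1-l/(k+1)}\|f\|_{k+1,\Omega}^{l/(k+1)},\qquad \|f\|_{k+1,\Omega}\lesssim\|f\|_\Omega+|f|_{k+1,\Omega}, \tag{3.2}
$$
$$
\|f\|_{l,\Omega_R}\lesssim\|f\|_{l,\Omega}+R^{k+1-l}|f|_{k+1,\Gamma_{2R}}. \tag{3.3}
$$
The first two are standard. For (3.3), cover $\Gamma_R$ by balls $B$ of radius $2R$ centered on $\Gamma$ and apply the Bramble–Hilbert lemma on each. Since $B\cap\Omega$ contains a ball of radius $cR$, polynomials of degree $k$ satisfy $\|q\|_B\lesssim\|q\|_{B\cap\Omega}$.

### 3.2. Time stencils

Let $\zeta$ be the backward shift, $(\zeta y)^n=y^{n-1}$. The time discretization is given by real polynomials $\alpha(\zeta)=\sum_{j=0}^J\alpha_j\zeta^j$ and $\sigma(\zeta)=\sum_{j=0}^J\sigma_j\zeta^j$.

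**Assumption 3.2.** For some $r\ge1$,
$$
\sum_j\alpha_j(-j)^i=\delta_{i1}\quad(0\le i\le r),\qquad \sum_j\sigma_j(-j)^i=\delta_{i0}\quad(0\le i<r). \tag{3.4}
$$
There is $\vartheta\in[\pi/2,\pi)$ such that $\alpha(\zeta)\ne0$ and $|\arg\alpha(\zeta)|\le\vartheta$ for all complex $\zeta\neq1$ with $|\zeta|\le1$.

The choice $\sigma=1$ makes the first-order terms implicit, and $\sigma=1-(1-\zeta)^r$ makes them explicit.

**Remark 3.3.** The BDF symbols $\alpha=\sum_{j=1}^r(1-\zeta)^j/j$ satisfy the assumption for $r\le6$ [11, Section V.2]. With more than $r$ steps it can be met for every $r$; compare [10]. To see this, put $z=1-\zeta$ and
$$
G(s)=1-\big(1-(1+s)^{-r}\big)^r,\qquad f=1+G(z/\varepsilon)\sum_{j=2}^rz^{j-1}/j .
$$
Then $zf=-\log\zeta+O(z^{r+1})$. On the closed unit disc, $\operatorname{Re}z\ge0$ and hence $|f-1|\lesssim\varepsilon$. For small $\varepsilon$, approximate $f$ by a real polynomial $\tilde f$ with $|\tilde f-1|\le\frac12$ and the same derivatives of order below $r$ at $\zeta=1$. Then $\alpha=z\tilde f$ is admissible.

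### 3.3. Transport along the flow

For the analysis only, we use the operators
$$
U(t,s)f=(\det DY)^{1/2}\,f\circ Y,\qquad Y=X(s,t),\qquad U^n_m=U(t_n,t_m).
$$
The operator $U(t,s)$ is an isometry from $L^2(\Omega(s))$ onto $L^2(\Omega(t))$, and
$$
\partial_tU(t,s)=-\mathcal W(t)U(t,s),\qquad \mathcal W=w\cdot\nabla+\tfrac12\operatorname{div}w. \tag{3.5}
$$

## 4. Definition of the stabilized Eulerian finite element method

Let $p=r$ if $r$ is odd or the transport is material, and $p=r-1$ otherwise. Define
$$
\lambda=\tau^{p/(p+1)},\qquad\beta_0=\rho^{2k}(\rho+\nu)+\lambda^{2k+2},\qquad
\beta^n=\beta_0\,e^{-\max(\phi^n,0)/\ell}+\rho^{2k}e^{-|\phi^n|/\ell}.
$$
The ghost penalty and the form for diffusion and boundary conditions are
$$
s^n(u,v)=\sum_{F\in\mathcal F^n}\beta^n(x_F)\big([\![u]\!]_F,[\![v]\!]_F\big)_{\omega_F},
$$
$$
\mathfrak a^n(u,v)=\nu(\nabla u,\nabla v)_{\Omega^n}-\nu(\Lambda\partial_{\mathbf n}u,\Lambda v)_{\Gamma^n}-\nu(\Lambda u,\Lambda\partial_{\mathbf n}v)_{\Gamma^n}+\frac M\rho(\Lambda u,\Lambda v)_{\Gamma^n}.
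$$

Let $\gamma\ge1$, and let $u_h^j\in V_h^j$ be given for $0\le j<J$. For $J\le n\le T/\tau$, find $u_h^n\in V_h^n$ such that
$$
\big(\tau^{-1}\alpha(\zeta)u_h^n+\mathcal A^n\sigma(\zeta)u_h^n,v\big)_{\Omega^n}+\mathfrak a^n(u_h^n,v)+\gamma s^n(u_h^n,v)=(g^n,v)_{\Omega^n}+F^n(v) \tag{4.1}
$$
for all $v\in V_h^n$, where $F^n(v)=(g_\Gamma^n,M\rho^{-1}\Lambda v-\nu\Lambda\partial_{\mathbf n}v)_{\Gamma^n}$. The earlier solutions are defined on $\Omega^n$, because $\Omega^n\subset\Omega_\ell^{n-j}$ for $j\le J$.

**Remark 4.1.** For the problem of [13] and $\sigma=1$, the scheme (4.1) has the same stencil and the same convection–diffusion form as the method there, on unmapped elements. If $r=k$ and $\tau\simeq h$, the penalty inside $\Omega^n$ has the familiar scaling $h^{-2}\|v_1-v_2\|^2_{\omega_F}$, but it acts on all facets. For very small $\tau$ and $\nu$, this scaling persists only near $\Gamma^n$ and relaxes to $h^{-1}$ in the bulk.

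We will use the quantities
$$
S_n(v)^2=\|v\|_{\Omega^n}^2+s^n(v,v),\qquad
D_n(v)^2=\nu\|\nabla v\|^2_{\Omega^n}+\frac M\rho\|\Lambda v\|^2_{\Gamma^n}+\gamma s^n(v,v).
$$

## 5. The ghost penalty mechanism and transfer between time levels

In this section, time indices satisfy $|n-m|\le J'$. The integer $J'\ge J$ depends only on the time stencil and is fixed in Section 6.1. We omit the time index when no confusion can arise.

The weight satisfies
$$
|\nabla\log\beta^n|\le\ell^{-1},\qquad \beta^m/\beta^n=1+O(M^{-1}),\qquad
\beta\gtrsim\beta_0\text{ on }\Omega_{c\ell},\qquad\beta\gtrsim\rho^{2k}\text{ on }\Gamma_{c\ell}. \tag{5.1}
$$
In particular, $\beta$ varies by a bounded factor on balls of radius $c\ell$. Local estimates on such balls can therefore be summed with the weight $\beta$.

### 5.1. Local smoothing

Fix a smooth even kernel, supported in the unit ball, whose convolution reproduces the space $\mathcal P_k$ of polynomials of degree $k$. Let $K_R$ be the convolution with this kernel rescaled to radius $R$. Set
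$$
K=K_\ell,\qquad L=2K-K^2,\qquad\text{so that}\quad I-L=(I-K)^2 .
$$
For a ball $B$, let $B^*$ denote the concentric ball enlarged by a fixed factor.

**Lemma 5.1.** Let $B$ have radius $R\ge h$, and let $v$ be a finite element function on $B^*$. There is $q\in\mathcal P_k$ with
$$
\|v-q\|_B+R\|\nabla(v-q)\|_B\lesssim R^{k+1}[v]_{B^*}. \tag{5.2}
$$
The same bound holds with $K_Rv$ in place of $q$, and
$$
|K_Rv|_{j,B}\lesssim R^{k+1-j}[v]_{B^*}\qquad(j\ge k+1).
$$
For $R=h$, the $L^2(B)$ norms can be replaced by $h^{d/2}$ times the maximum norms. For $R=\ell$, $K_R$ can be replaced by $L$.

*Proof.* For $R=h$, let $q$ be the polynomial of $v$ on one element meeting $B$. Every other such element is reached through boundedly many facets, so norm equivalence gives (5.2), also in the maximum norm. Since $K_R$ and $L$ reproduce $q$, the statements about them follow from (5.2) on a larger ball. For $R>h$, the case $R=h$ gives $|K_hv|_{k+1,B}\lesssim[v]_{B^*}$. The Bramble–Hilbert lemma for $K_hv$ then yields (5.2). ∎

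Conversely, the Bramble–Hilbert lemma gives
$$
\|[\![I_hf]\!]_F\|_{\omega_F}\lesssim|f|_{k+1,B(x_F,2h)}. \tag{5.3}
$$

**Lemma 5.2.** For $v\in V_h^n$,
$$
\|v\|_{\Omega_{c\ell}}+\rho\|\nabla v\|_{\Omega_{c\ell}}+\rho^{1/2}\|v\|_\Gamma+\beta_0^{1/2}\|Lv\|_{k+1,\Omega_{c\ell}}\lesssim_MS(v), \tag{5.4}
$$
$$
\rho^{1/2}\|\nabla v\|_\Gamma\lesssim\|\nabla v\|_\Omega+s(v,v)^{1/2},\qquad
\|\nabla v\|_{\Omega_{c\ell}}\lesssim_M\|\nabla v\|_\Omega+s(v,v)^{1/2}. \tag{5.5}
$$

*Proof.* Use (5.2) on balls of radius $c\ell$ centered in $\overline\Omega$, together with $\|q\|_B\lesssim\|q\|_{B\cap\Omega}$, its analogue for $\nabla q$, and the inverse inequality for $q$. With (5.1), this bounds the first two terms of (5.4) and gives the second estimate in (5.5). The trace term follows from (3.1). The term with $L$ follows from (3.2), (3.3) and Lemma 5.1.

For the first estimate in (5.5), take balls $B$ of radius $\rho$ centered on $\Gamma$. The maximum norm bound in Lemma 5.1 gives
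$$
\|\nabla(v-K_hv)\|_{\Gamma\cap B}\lesssim h^{k-1/2}[v]_{B^*}.
$$
The local trace inequality and the Bramble–Hilbert lemma give
$$
\rho^{1/2}\|\nabla K_hv\|_{\Gamma\cap B}\lesssim\|\nabla v\|_{B\cap\Omega}+\rho^k[v]_{B^*}.
$$
Sum over the balls and use (5.1). ∎

Let $D_n(\cdot,\cdot)$ be the symmetric bilinear form associated with $D_n(\cdot)^2$. By (5.5),
$$
|\mathfrak a^n(u,v)+\gamma s^n(u,v)-D_n(u,v)|\lesssim M^{-1/2}D_n(u)D_n(v). \tag{5.6}
$$

### 5.2. Oscillatory terms

The order $k+\frac12$ requires cancellation in the bulk. Let $B_i$ be the balls of radius $3\ell$ centered at the points of $\ell\mathbb Z^d$. On $\Omega=\Omega^n$ define
$$
|f|_\sharp^2=\|f\|_\Omega^2+\rho^{-1}\sum_{B_i\subset\Omega}\inf_{q\in\mathcal P_k}\|f-q\|_{B_i}^2,\qquad
|z|_\flat=\sup_f\frac{(z,f)_\Omega}{|f|_\sharp}\le\|z\|_\Omega .
$$

**Lemma 5.3.** Suppose that $z=(I-K)z'$, or that $z=z'$ is $L^2$-orthogonal to $V_h$ on a submesh covering $\Omega_{8\ell}$. Then
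$$
|z|_\flat\lesssim\rho^{1/2}\|z'\|_\Omega+\|z'\|_{\Gamma_{8\ell}}\lesssim\rho^{-k}\|\beta^{1/2}z'\|_{\Omega_{8\ell}} .
$$

*Proof.* Extend $f$ by zero. Then $(z,f)_\Omega=(z',(I-Z)f)$, where $Z=K$ in the first case and $Z$ is a Clément operator of degree $k$ in the second. Both operators are local, bounded in $L^2$ and reproduce $\mathcal P_k$. On the cube of side $\ell$ concentric with $B_i$, the norm of $(I-Z)f$ is therefore at most $C\inf_q\|f-q\|_{B_i}$.

If $B_i\subset\Omega$, this infimum appears in $|f|_\sharp$. Otherwise we take $q=0$, and only cubes inside $\Gamma_{8\ell}$ contribute. This proves the first inequality. The second follows from (5.1). ∎

**Lemma 5.4.** Let $v\in V_h^m$ and $U=U_m^n$, and let $\mathcal B$ be a first-order differential operator with smooth bounded coefficients. On $\Omega^n$,
$$
|v|_\sharp+|Uv|_\sharp+\rho|\mathcal Bv|_\sharp\lesssim_MS_m(v), \tag{5.7}
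$$
$$
\tau|\mathcal B(I-L)v|_\flat+|(U-I)(I-L)v|_\flat\lesssim_M\tau S_m(v). \tag{5.8}
$$

*Proof.* Take $q$ from (5.2) on $2B_i$. On $B_i$, the functions $v-q$, $U(v-q)$ and $\rho\mathcal B(v-q)$ have norm at most $C_M\rho^{k+1}[v]_{B_i^*}$.

On $B_i$, the map $Y$ differs from a translation by $O(\tau\ell)$, its Jacobian is $1+O(\tau)$, and the coefficients of $\mathcal B$ are constant up to $O(\ell)$. Hence $Uq$ and $\rho\mathcal Bq$ are within $C\rho\|q\|_{2B_i}$ of $\mathcal P_k$. Summing, and using (5.4) and $\beta_0\ge\rho^{2k+1}$, gives (5.7).

For (5.8), let $z=(I-K)v$, and let $Z$ be $\tau\mathcal B$ or $U-I$. Then
$$
Z(I-L)v=(I-K)Zz+(KZ-ZK)z .
$$
On a ball $B$ of radius $\ell$ we have $\|Zz\|_B\lesssim\tau\|z\|_{1,2B}\lesssim_M\tau\rho^k[v]_{B^*}$, so Lemma 5.3 bounds the first term. For the second term,
$$
\|(KZ-ZK)z\|_B\lesssim\tau\big(\|z\|_{3B}+\ell\|\nabla z\|_{3B}\big)\lesssim_M\tau\rho^{k+1}[v]_{B^*}.
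$$
For $Z=\tau\mathcal B$ this holds because the coefficients are Lipschitz. For $Z=U-I$ it holds because, for $|x'|\le\ell$, we have $Y(x-x')=Y(x)-x'+O(\tau\ell)$ and the Jacobians at $x$ and $x-x'$ differ by $O(\tau\ell)$. ∎

### 5.3. The transfer operator

For $v\in V_h^n$, let $\mathbf j^nv$ be the family $(\beta^n(x_F)^{1/2}[\![v]\!]_F)_F$, with entry zero for $F\notin\mathcal F^n$. It lies in the fixed Hilbert space $\prod_FL^2(\omega_F)$, and $s^n(u,v)=\langle\mathbf j^nu,\mathbf j^nv\rangle$.

Mollifying a Lipschitz function of $\phi^n/\delta$ at scale $\delta/20$ gives cutoffs $\chi^n$ with values in $[0,1]$ such that
$$
\chi^n=1\text{ on }\Omega^n_{\delta/4},\qquad\chi^n=0\text{ outside }\Omega^n_{\delta/2},\qquad
|\nabla^j\chi^n|\lesssim\delta^{-j},\qquad|\chi^n-\chi^m|\lesssim M^{-2}.
$$
They act on families through multiplication by $\chi_F=\chi(x_F)$.

The next lemma extends a function beyond the active mesh while increasing its penalty by a factor of at most $1+O(M^{-1})$. This is the reason for the exponential decay of $\beta$.

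**Lemma 5.5.** For every $v\in V_h^m$ there is a finite element function $Ev$ on $\Omega_{8\delta}^m$, equal to $v$ on $\Omega^m_{\delta/5}$, such that
$$
\sum_F\beta^m(x_F)\big\|[\![Ev]\!]_F-\chi^m_F[\![v]\!]_F\big\|_{\omega_F}^2\lesssim M^{-2}s^m(v,v).
$$

The proof is in Appendix A. Let $P$ be the $L^2$ projection onto the finite element space on the elements meeting $\Omega^n_{2\delta}$. We define
$$
\Pi_m^nv=Ev+P\,(U_m^n-I)LEv\ \in V_h^n .
$$
This operator serves only to build test functions and is never computed.

**Lemma 5.6.** Let $v\in V_h^m$ and $e=\Pi_m^nv-U_m^nv$. Then
$$
\tau^{-1}|e|_\flat+\tau^{-1}\rho^{1/2}\|e\|_{\Omega^n}+\nu^{1/2}\|\nabla e\|_{\Omega^n}+\rho^{-1/2}\|e\|_{\Gamma^n}\lesssim_MS_m(v), \tag{5.9}
$$
$$
\|\mathbf j^n\Pi_m^nv-\chi^m\mathbf j^mv\|\lesssim M^{-1}S_m(v). \tag{5.10}
$$

*Proof.* Write $U=U^n_m$, $S=S_m(v)$ and $f=(U-I)LEv$. By (3.5),
$$
\|\beta^{1/2}\nabla^{k+1}f\|_{\Omega_{5\delta/2}}\lesssim\tau\|\beta^{1/2}\nabla^{k+2}LEv\|_{\Omega_{3\delta}}+\tau\max\beta^{1/2}\,\|LEv\|_{k+1,\Omega_{3\delta}} .
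$$
By Lemmas 5.1 and 5.5, the first term on the right is at most $C\tau\ell^{-1}S$. By (3.3), (5.4) and $\beta\lesssim\beta_0/\rho$, the second is at most $C_M\tau\rho^{-1/2}S$. For small $\rho$ we obtain
$$
\|\beta^{1/2}\nabla^{k+1}f\|_{\Omega_{5\delta/2}}\lesssim\tau\ell^{-1}S. \tag{5.11}
$$

The projection $P$ is stable in the norm $\|\beta^{1/2}\cdot\|$, by an argument as in [8]. For $v_h=Pf'$, test with $I_h(\beta v_h)$ and use
$$
\|\beta^{-1/2}(\beta v_h-I_h(\beta v_h))\|\lesssim M^{-1}\|\beta^{1/2}v_h\|,
$$
which follows from (5.1). Now write $Pf=I_hf+P(f-I_hf)$. Interpolation and inverse estimates, (5.3) and (5.11) give
$$
h^{-k-1}\|\beta^{1/2}(f-Pf)\|+h^{-k}\|\beta^{1/2}\nabla(f-Pf)\|+\|\mathbf j^nPf\|\lesssim\tau\ell^{-1}S. \tag{5.12}
$$
Since $\tau/\ell\le M^{-1}$, the estimate (5.10) follows from (5.12), Lemma 5.5 and (5.1).

On $\Omega^n_{8\ell}$ we have
$$
e=-(U-I)(I-L)v-(f-Pf).
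$$
The bound for $|e|_\flat$ follows from (5.8), Lemma 5.3 and (5.12). Moreover, Lemma 5.1 and (5.12) give
$$
\tau^{-1}\|\beta^{1/2}e\|_{\Omega_{8\ell}}+\|\beta^{1/2}\nabla e\|_{\Omega_{8\ell}}\lesssim_M\rho^kS .
$$
The other bounds in (5.9) follow from this, (5.1) and (3.1). ∎

## 6. A priori error analysis

We assume $p\le k$ and set
$$
b=\frac{p+1}2,\qquad a=\lfloor b\rfloor .
$$
Then $2a\le r+1$, and $a=b$ unless the transport is material.

### 6.1. A multiplier

Fix a final index $N\le T/\tau$, and let $\mathbb 1$ be the indicator of $\{n\le N\}$. For a real polynomial $\mu$, define an operator on sequences by
$$
\mathcal C=(1-\zeta^{-1})^{a-1}\,\mathbb 1\,\mu(\zeta)\alpha(\zeta)(1-\zeta)^{a-1}. \tag{6.1}
$$
Then $(\mathcal Cy)^n=\sum_mc_{nm}y^m$. The coefficients are bounded, and they vanish unless $n,m\le N$ and $|n-m|\le J'$, for some $J'$ independent of $N$.

**Lemma 6.1.** There is a polynomial $\mu$, depending only on $\alpha$ and $a$, with the following property. Every sequence in a Hilbert space with finite support in $\{n\le N\}$ satisfies
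$$
\sum_{n\le N}\langle\alpha(\zeta)y^n,y^n+(\mathcal Cy)^n\rangle\ge\tfrac14\|y^N\|^2-\tfrac18\max_n\|y^n\|^2+\sum_{n\le N}\|(1-\zeta)^ay^n\|^2, \tag{6.2}
$$
$$
\sum_{n\le N}\langle y^n,(\mathcal Cy)^n\rangle\ge-\tfrac12\sum_n\|y^n\|^2. \tag{6.3}
$$

*Proof.* Let $\Sigma=\sum_{n\le N}\|(1-\zeta)^ay^n\|^2$.

*Testing with $y$.* For this part, continue $y$ by the constant $y^N$ for $n>N$, and let $f=(1-\zeta)y$. Write $\alpha=(1-\zeta)+(1-\zeta)^2\alpha_2(\zeta)$. Summation by parts gives
$$
\sum_{n\in\mathbb Z}\langle\alpha(\zeta)y^n,y^n\rangle=\tfrac12\|y^N\|^2+\sum_n\big\langle(\tfrac12-\zeta\alpha_2(\zeta))f^n,f^n\big\rangle .
$$
On the unit circle, (3.4) gives
$$
\operatorname{Re}(\tfrac12-\zeta\alpha_2)=|1-\zeta|^{-2}\operatorname{Re}\alpha=O(|1-\zeta|^{2a-2}).
$$
By Parseval's identity, the last sum is at least $-C(\Sigma+\max\|f^n\|^2)$. The terms with $n>N$ on the left are bounded by $C\|y^N\|\max\|f^n\|$.

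Newton's backward formula, evaluated at $a$ points spaced $O(1/\varepsilon)$ steps apart, gives the discrete Landau inequality
$$
\max\|f^n\|\le\varepsilon\max\|y^n\|+C_\varepsilon\Sigma^{1/2}.
$$
Hence there is $C_1$, depending only on $\alpha$ and $a$, with
$$
\sum_{n\le N}\langle\alpha(\zeta)y^n,y^n\rangle\ge\tfrac14\|y^N\|^2-\tfrac18\max\|y^n\|^2-C_1\Sigma .
$$

*Testing with $\mathcal Cy$.* For $0<\varepsilon\le1$, the function $\mu_\varepsilon=(\alpha+\varepsilon)^{-1/2}$ is holomorphic near the closed unit disc. There,
$$
\operatorname{Re}\mu_\varepsilon\ge\cos(\vartheta/2)\,(1+\max|\alpha|)^{-1/2}=:2c_\alpha,
$$
$$
\operatorname{Re}(\mu_\varepsilon\alpha)=\operatorname{Re}\big((\alpha+\varepsilon)^{1/2}-\varepsilon\mu_\varepsilon\big)\ge-(\varepsilon/\sin\vartheta)^{1/2}.
$$
Taking Taylor polynomials, we find for each $\varepsilon_0>0$ a real polynomial $\mu$ with $\operatorname{Re}\mu\ge c_\alpha$ and $\operatorname{Re}(\mu\alpha)\ge-\varepsilon_0$ on the unit circle.

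Let $\tilde y=(1-\zeta)^{a-1}y$. Polynomials in $\zeta$ are causal, so Parseval's identity applies to sums over $n\le N$. It gives
$$
\sum_{n\le N}\langle\alpha y,\mathcal Cy\rangle=\sum_{n\le N}\langle\alpha\tilde y,\mu\alpha\tilde y\rangle\ge c_\alpha\sum_{n\le N}\|\alpha\tilde y\|^2\ge c_1\Sigma,
$$
$$
\sum_{n\le N}\langle y,\mathcal Cy\rangle=\sum_{n\le N}\langle\tilde y,\mu\alpha\tilde y\rangle\ge-4^a\varepsilon_0\sum_n\|y^n\|^2 .
$$
In the first line we used that $(1-\zeta)/\alpha(\zeta)$ has a summable Taylor series. The constant $c_1$ is independent of $\varepsilon_0$. Multiply $\mu$ by $(C_1+1)/c_1$ and take $\varepsilon_0$ small. ∎

### 6.2. Comparison with the stencil along the flow

Let $u^n\in V_h^n$ for $J\le n\le N$, and $u^n=0$ otherwise. On the fixed domain $\Omega^0$ define
$$
y^n=U^0_nu^n,\qquad z^n=U_n^0Lu^n,
$$
and set
$$
\mathcal E^2=\max_n\|y^n\|^2+\sum_{n\le N}\|(1-\zeta)^ay^n\|^2+\tau\sum_nD_n(u^n)^2,
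$$
$$
\mathcal L^2=\tau\sum_n\|y^n\|^2,\qquad\mathcal R^2=\tau\sum_nS_n(u^n)^2 .
$$
Then
$$
\mathcal R^2\le\gamma^{-1}\mathcal E^2+\mathcal L^2,\qquad\mathcal L\le\mathcal R\lesssim\mathcal E. \tag{6.4}
$$

For a finitely supported sequence $f$, let $\hat f(\omega)=\sum_nf^ne^{in\omega}$. For $\theta\in\mathbb R$ put
$$
|||f|||_{\theta,l}^2=\frac1{2\pi}\int_{-\pi}^\pi\eta^{2\theta}\|\hat f\|^2_{l,\Omega^0}\,d\omega,\qquad
\eta(\omega)=|1-e^{i\omega}|+\tau/\lambda .
$$
The norms with indices $(\theta,0)$ and $(-\theta,0)$ are dual. We have $(\tau/\lambda)^{2b}=\tau$ and $a\le b$. Moreover, $\mathcal Cy=(1-\zeta^{-1})^{a-1}\psi$ with $\sum\|\psi^n\|^2\lesssim\mathcal E^2$. Hence
$$
|||y|||_{b,0}+|||\mathcal Cy|||_{b,0}+|||\mathcal Cy|||_{1-a,0}\lesssim\mathcal E. \tag{6.5}
$$

If $\mathcal B(t)$ is a differential operator of order $l$ whose coefficients are smooth in $(x,t)$, then
$$
|||(\mathcal B(t_n)f^n)_n|||_{\theta,0}\lesssim|||f|||_{\theta,l}. \tag{6.6}
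$$
To see this, cut off the coefficients outside a bounded time interval containing the support of $f$, and expand them in a Fourier integral in $t$. Multiplication by $e^{i\xi t_n}$ shifts $\omega$ by $\xi\tau$. Since $\eta\ge\tau$, this changes $\eta$ by a factor of at most $1+|\xi|$, and the Fourier transforms of the coefficients decay rapidly.

The following estimate is the key step. It trades spatial derivatives for time differences and the penalty.

**Lemma 6.2.** For $1\le l\le p$ and $0<\varepsilon\le1$,
$$
\tau^l|||z|||_{b-l,l}\le C\varepsilon\mathcal E+C_{\varepsilon,M}\mathcal R .
$$

*Proof.* Let $Z(\omega)=\|\hat z\|_{k+1,\Omega^0}+\rho^{-k-1}\|\hat y-\hat z\|$. By (5.4) and Lemma 5.1,
$$
\tau\beta_0\int Z^2\,d\omega\lesssim_M\mathcal R^2 .
$$
For fixed $\omega$, choose the length $R=\max\{\rho,\tau/(\varepsilon\eta)\}$. By (3.2) and $R\ge\rho$,
$$
R^l\|\hat z\|_{l,\Omega^0}\lesssim\|\hat y\|+R^{k+1}Z .
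$$
Since $(\tau/(R\eta))^l\le\tau/(R\eta)\le\varepsilon$, it follows that
$$
\tau^l\eta^{b-l}\|\hat z\|_{l,\Omega^0}\lesssim\varepsilon\eta^b\|\hat y\|+\eta^{b-1}\tau R^kZ .
$$
If $R=\rho$, then $\eta^{b-1}\tau R^k\lesssim\tau^{1/2}\rho^{k+1/2}$. Otherwise, using $\eta\ge\tau/\lambda$ and $b\le k+1$,
$$
\eta^{b-1}\tau R^k=\varepsilon^{-k}\tau^{k+1}\eta^{b-k-1}\le\varepsilon^{-k}\lambda^{k+1}(\tau/\lambda)^b=\varepsilon^{-k}\lambda^{k+1}\tau^{1/2}.
$$
In both cases this factor is at most $C\varepsilon^{-k}(\tau\beta_0)^{1/2}$. Integrate over $\omega$ and use (6.5). ∎

We split the Eulerian stencil as
$$
\alpha(\zeta)u^n+\tau\mathcal A^n\sigma(\zeta)u^n=U^n_0\alpha(\zeta)y^n+\tau(\mathcal A^n-\mathcal W^n)u^n+\mathcal M^n[u], \tag{6.7}
$$
where
$$
\mathcal M^n[f]=\sum_j\alpha_j(I-U^n_{n-j})f^{n-j}+\tau\mathcal W^nf^n+\tau\mathcal A^n(\sigma(\zeta)-1)f^n .
$$

**Lemma 6.3.** Let $\bar v^n=U_0^n(y+\mathcal Cy)^n$ and $0<\varepsilon\le1$. Then
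$$
\Big|\sum_{n\le N}(\mathcal M^n[u],\bar v^n)_{\Omega^n}\Big|\le C\varepsilon\mathcal E^2+C_{\varepsilon,M}\mathcal R\mathcal E, \tag{6.8}
$$
$$
\tau\sum_{n\le N}((\mathcal A^n-\mathcal W^n)u^n,\bar v^n)_{\Omega^n}\ge-C\varepsilon\mathcal E^2-C_{\varepsilon,M}\mathcal R\mathcal E. \tag{6.9}
$$

*Proof of (6.8).* The function $\bar v^n$ is a bounded combination of the $U^n_mu^m$ with $|n-m|\le J'$. By Lemma 5.4, the contribution of $\mathcal M[(I-L)u]$ is at most $C_M\mathcal R^2$.

For $\mathcal M[Lu]$, put $f_j=U^n_{n-j}Lu^{n-j}$, so that $Lu^{n-j}=U(t_n-j\tau,t_n)f_j$. By (3.5), the Taylor coefficients $\mathcal W_l$ of $t\mapsto U(t_n+t,t_n)$ are differential operators of order $l$. They depend smoothly on $t_n$, and $\mathcal W_0=I$, $\mathcal W_1=-\mathcal W^n$. Therefore
$$
\begin{aligned}
\mathcal M^n[Lu]={}&\sum_{l=1}^p\tau^l\mathcal W_l\sum_j\big(\alpha_j(-j)^l-\delta_{l1}\delta_{j0}\big)f_j\\
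&+\sum_{l=1}^p\tau^l\mathcal A^n\mathcal W_{l-1}\sum_j\big(\sigma_j(-j)^{l-1}-\delta_{l1}\delta_{j0}\big)f_j+\mathrm{rem}^n,
\end{aligned}
$$
where $\|\mathrm{rem}^n\|_{\Omega^n}\lesssim\tau^{p+1}\sum_j\|Lu^{n-j}\|_{p+1,\Omega_\ell^{n-j}}$.

By (3.4), both coefficient sequences of index $l$ have vanishing moments in $j$ up to order $p-l$. Their generating polynomials are thus divisible by $(1-\zeta)^{p+1-l}$. Since $U^0_nf_j=z^{n-j}$, the pull-back of each term has the form
$$
\tau^l\,\mathcal B(t_n)\,q(\zeta)(1-\zeta)^{p+1-l}z^n,
$$
with a polynomial $q$ and an operator $\mathcal B$ of order $l$. By (6.6) and $p+1=2b$, its norm $|||\cdot|||_{-b,0}$ is at most $C\tau^l|||z|||_{b-l,l}$. Lemma 6.2 and (6.5) give the required bound for these terms.

For the remainder, (3.2), (3.3), Lemma 5.1 and $\tau^{p+1}=\tau\lambda^{p+1}$ give
$$
\tau^{p+1}\|Lu\|_{p+1,\Omega_\ell}\lesssim_M\tau\big(\|Lu\|_\Omega+\lambda^{k+1}\|Lu\|_{k+1,\Omega}+\rho^k[u]_{\Gamma_{c\ell}}\big)\lesssim_M\tau S(u).
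$$
It therefore contributes at most $C_M\mathcal R\mathcal L$.

*Proof of (6.9).* If the transport is material, $\mathcal A-\mathcal W$ has order zero and the sum is $O(\mathcal L^2)$.

Otherwise $a=b$. For the part $u^n$ of $\bar v^n$, integration by parts, Assumption 2.1 and (5.4) give
$$
((\mathcal A-\mathcal W)u,u)_\Omega\ge-C\|\Lambda u\|_\Gamma\|u\|_\Gamma-C\|u\|_\Omega^2\ge-C_M\big(D(u)+S(u)\big)S(u).
$$
For the part $U^n_0(\mathcal Cy)^n$, split $u=Lu+(I-L)u$. By Lemma 5.4, the second summand contributes at most $C_M\mathcal R^2$. By (6.6), the first contributes at most
$$
C\tau|||z|||_{a-1,1}\,|||\mathcal Cy|||_{1-a,0}.
$$
Now apply (6.5) and Lemma 6.2 with $l=1$. ∎

### 6.3. Stability analysis

For starting values $f^0,\dots,f^{J-1}$ and a functional $F$ on $V_h^n$, define
$$
\mathcal I(f)=\sum_{j<J}\big(\|f^j\|_{\Omega^j_\delta}+\tau\|\nabla f^j\|_{\Omega^j_\delta}\big),\qquad
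\|F\|_*=\sup_{v\in V_h^n}\frac{F(v)}{\|v\|_{\Omega^n}+D_n(v)} .
$$

**Theorem 6.4.** Let Assumptions 2.1 and 3.2 hold, and let $p\le k$. Let $M\ge M_0$, $\gamma\ge\gamma_0(M)$ and $\tau+h\le\rho_0(M,\gamma)$. Then (4.1) has a unique solution for arbitrary $g^n$ and arbitrary functionals $F^n$, and
$$
\max_{n\ge J}\|u_h^n\|_{\Omega^n}^2+\tau\sum_{n\ge J}D_n(u_h^n)^2\le C_{M,\gamma}\Big(\mathcal I(u_h)^2+\Big(\tau\sum_{n\ge J}\|g^n\|_{\Omega^n}\Big)^2+\tau\sum_{n\ge J}\|F^n\|_*^2\Big).
$$
The numbers $M_0$, $\gamma_0$, $\rho_0$ and $C_{M,\gamma}$ are independent of $\nu\in[0,1]$, of $h$ and $\tau$, and of the position of the boundary in the mesh.

*Proof.* Moving the starting values to the right-hand side changes $\tau\sum\|g^n\|$ by at most $C\mathcal I(u_h)$. We may thus assume that they vanish, and then (4.1) also holds for $n<J$ with zero data. Let $u^n$ be a solution up to the index $N$, and let $\mathcal D^2$ be the bracket on the right-hand side of the claim. We abbreviate
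$$
\Theta=C(\varepsilon+M^{-1/2})\mathcal E^2+C_{\varepsilon,M}\mathcal R\mathcal E+C\gamma\mathcal L^2,
$$
where the constants may change from line to line. We test (4.1) with $\tau v^n$, where
$$
v^n=u^n+\sum_mc_{nm}\Pi_m^nu^m,
$$
and sum over $n\le N$.

*Step 1: time stencil and first-order terms.* By (5.7) and (5.9), replacing $v^n$ by $\bar v^n$ in these terms costs at most $C_M\mathcal R^2$. Then (6.7), Lemma 6.3 and (6.2) give
$$
\sum_{n\le N}\big(\alpha(\zeta)u^n+\tau\mathcal A^n\sigma(\zeta)u^n,v^n\big)_{\Omega^n}\ge\tfrac14\|y^N\|^2-\tfrac18\max_n\|y^n\|^2+\sum_{n\le N}\|(1-\zeta)^ay^n\|^2-\Theta .
$$

*Step 2: symmetric terms.* Let $\mathsf J^n$ be the surface Jacobian of $X(t_n,0)$ on $\Gamma^0$. Define
$$
\mathbf d^n=\Big(\nu^{1/2}U_n^0\nabla u^n,\ \ (M\mathsf J^n/\rho)^{1/2}(\Lambda u^n)\circ X(t_n,0),\ \ (\gamma\chi^n)^{1/2}\mathbf j^nu^n\Big).
$$
These vectors lie in the fixed space $L^2(\Omega^0)\times L^2(\Gamma^0)\times\prod_FL^2(\omega_F)$, and $\|\mathbf d^n\|\le D_n(u^n)$. We claim that
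$$
|D_n(u^n,\Pi_m^nu^m)-\langle\mathbf d^n,\mathbf d^m\rangle|\le C_MD_n(u^n)S_m(u^m)+CM^{-1}\gamma S_n(u^n)S_m(u^m). \tag{6.10}
$$
In the first two components, (5.9) allows us to replace $\Pi^n_m$ by $U_m^n$. The commutator of $\nabla$ and $U^n_m$ has norm at most $C\tau\|u^m\|_{1,\Omega^m}\lesssim_MS_m(u^m)$.

Along a trajectory, $\Lambda$ and the Jacobians change by $O(\tau)$. On the boundary, this produces the error
$$
CM\rho^{-1}\tau\|\Lambda u^n\|_{\Gamma^n}\|u^m\|_{\Gamma^m}\lesssim_MD_n(u^n)S_m(u^m).
$$
In the third component we use (5.10) and $|\sqrt{\chi^n}-\sqrt{\chi^m}|\lesssim M^{-1}$. This proves (6.10).

The same comparisons, together with $\gamma S_m(u^m)^2\le D_m(u^m)^2+\gamma\|y^m\|^2$ and (5.9), give
$$
\tau\sum_nD_n(v^n)^2\le C\mathcal E^2+C_M\mathcal R^2+C\gamma\mathcal L^2,\qquad
\max_n\|v^n\|_{\Omega^n}\lesssim_M\mathcal E. \tag{6.11}
$$
Apply (6.3) to the sequence $\mathbf d$. With (5.6), (6.10) and (6.11), we obtain
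$$
\tau\sum_{n\le N}(\mathfrak a^n+\gamma s^n)(u^n,v^n)\ge\frac\tau2\sum_nD_n(u^n)^2-\Theta .
$$

*Step 3: absorption.* By (6.11), the right-hand side of the tested equation is at most $C_{M,\gamma}\mathcal D\mathcal E$. Hence
$$
\tfrac14\|y^N\|^2+\sum_{n\le N}\|(1-\zeta)^ay^n\|^2+\frac\tau2\sum_nD_n(u^n)^2\le\tfrac18\max_n\|y^n\|^2+\Theta+C_{M,\gamma}\mathcal D\mathcal E .
$$
The right-hand side is nondecreasing in $N$. Applying the inequality also at the index where $\|y^n\|$ is largest gives
$$
\mathcal E^2\le\Theta+C_{M,\gamma}\mathcal D\mathcal E .
$$
Choose $\varepsilon$ and $M_0$ so that the first term of $\Theta$ is at most $\mathcal E^2/4$. By (6.4), for $\gamma\ge\gamma_0(M)$ the second term is at most $\mathcal E^2/4+C_M\mathcal L^2$. Therefore
$$
\mathcal E^2\le C_{M,\gamma}\Big(\tau\sum_{n\le N}\|y^n\|^2+\mathcal D^2\Big)
$$
for every $N$. For small $\tau$, the discrete Gronwall lemma gives the estimate.

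Each step of (4.1) is a square linear system. By the estimate, a solution of the homogeneous system vanishes on $\Omega^n$ and has no jumps on $\mathcal F^n$. It therefore vanishes on the active mesh, which proves unique solvability. ∎

If $\sigma_0=0$, then (5.6) and $\alpha_0>0$ show that the system in each step is symmetric and positive definite.

### 6.4. Error estimates

The set $Q$ is a Lipschitz domain. We identify $u\in W^{k+1,\infty}(Q)$ with its Stein extension, which is bounded in $W^{k+1,\infty}(\mathbb R^{d+1})$ [20, Chapter VI, Theorem 5].

**Theorem 6.5.** Let the assumptions of Theorem 6.4 hold. Let $k\ge r$, and let $k\ge r+1$ if $p=r-1$. Let $u\in W^{k+1,\infty}(Q)$ solve (2.1)–(2.2), and put $e^n=u(t_n)-u_h^n$. Then
$$
\begin{aligned}
\max_{n\ge J}\|e^n\|_{\Omega^n}&+\Big(\tau\sum_{n\ge J}\big(\nu\|\nabla e^n\|_{\Omega^n}^2+\rho^{-1}\|\Lambda e^n\|_{\Gamma^n}^2\big)\Big)^{1/2}\\
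&\le C_{M,\gamma}\Big(\mathcal I(e)+\big(\tau^r+(h+\nu)^{1/2}h^k\big)\|u\|_{W^{k+1,\infty}(Q)}\Big),
\end{aligned}
$$
with $C_{M,\gamma}$ independent of $\nu\in[0,1]$, $h$, $\tau$ and the position of the boundary in the mesh.

*Proof.* Normalize $\|u\|_{W^{k+1,\infty}(Q)}=1$. Let $u_I^n$ be the $L^2(\widetilde\Omega)$ projection of $u(t_n)$ onto $V_h$, and let $\xi^n=u_I^n-u(t_n)$. On quasi-uniform meshes this projection is uniformly bounded in $L^\infty$ [9]. It does not depend on time, so
$$
\|\xi^n\|_\infty+h\|\nabla\xi^n\|_\infty+h\|\tau^{-1}\alpha(\zeta)\xi^n\|_\infty\lesssim h^{k+1},\qquad
\|[\![u_I^n]\!]_F\|_{\omega_F}\lesssim h^{d/2}. \tag{6.12}
$$

By (2.2), the form $\mathfrak a^n$ is consistent. Hence $u_I^n-u_h^n$ solves (4.1) with right-hand side $F_1+\dots+F_5$, where
$$
F_1(v)=\big(\tau^{-1}\alpha(\zeta)u^n-\partial_tu(t_n)+\mathcal A^n(\sigma(\zeta)-1)u^n,v\big)_{\Omega^n},
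$$
$$
F_2(v)=(\tau^{-1}\alpha(\zeta)\xi^n,v)_{\Omega^n},\qquad F_3(v)=(\mathcal A^n\sigma(\zeta)\xi^n,v)_{\Omega^n},
$$
$$
F_4(v)=\mathfrak a^n(\xi^n,v),\qquad F_5(v)=\gamma s^n(u_I^n,v).
$$

Taylor's formula, (3.4) and $r\le k$ give $\|F_1\|_*\lesssim\tau^r$.

The functions $\xi^n$ are orthogonal to $V_h$. Thus Lemma 5.3, (5.7), (6.12) and $|\Gamma_{8\ell}|\lesssim\ell$ give $\|F_2\|_*\lesssim_M\rho^{1/2}h^k$.

For $F_3$ we integrate by parts. With the formal adjoint $\mathcal A^*$,
$$
|(\mathcal A\xi,v)_\Omega|\le|\xi|_\flat|\mathcal A^*v|_\sharp+C\|\xi\|_\Gamma\|v\|_\Gamma\lesssim_M\rho^{-1/2}h^{k+1}S(v).
$$

From (6.12) and (5.5) we get $\|F_4\|_*\lesssim_M(\nu+\rho)^{1/2}h^k$. Finally,
$$
s^n(u_I^n,u_I^n)\lesssim\int_{\Omega^n_{2\delta}}\beta^n\,dx\lesssim\beta_0+\rho^{2k}\ell\lesssim_M\beta_0 .
$$
The total residual is therefore at most $C_{M,\gamma}(\tau^r+\beta_0^{1/2})$.

The conditions on $k$ imply $p(k+1)/(p+1)\ge r$, so $\lambda^{k+1}\le\tau^r$. Distinguishing $\tau\le h$ from $\tau>h$ gives
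$$
\rho^k(\rho+\nu)^{1/2}\lesssim(h+\nu)^{1/2}h^k+\tau^r .
$$
Theorem 6.4, (6.12) and the triangle inequality complete the proof. ∎

In computations the integrals over cut elements are approximate. For natural boundary conditions, as in [13], the following accuracy suffices.

**Corollary 6.6.** Let $\Lambda=0$ and $h^k\lesssim\tau$. On the elements $T'$ that meet $\Gamma^n_h$, replace integration over $T'\cap\Omega^n$ in (4.1) by linear functionals $I_{T'}^n$ with
$$
\Big|I_{T'}^n(\psi q)-\int_{T'\cap\Omega^n}\psi q\,dx\Big|\lesssim h^k\|\psi\|_{W^{k,\infty}(T')}\|q\|_{L^1(T')}
$$
for all $q\in\mathcal P_{2k}$ and $\psi\in W^{k,\infty}(T')$. Then the stability estimate of Theorem 6.4 remains true for the perturbed left-hand side. Theorem 6.5 remains true with the additional term $C_{M,\gamma}h^{k+1/2}\max_n\|g^n\|_{W^{k,\infty}(\widetilde\Omega)}$, where $g^n$ is an extension of the source.

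*Proof.* By inverse inequalities, $h^k(\tau^{-1}+h^{-1})\lesssim1$ and Lemma 5.2, the left-hand side of (4.1) changes by at most
$$
C\sum_j\|u^{n-j}\|_{\Gamma_\ell^n}\big(\|v\|_{\Gamma_\ell^n}+\nu\|\nabla v\|_{\Gamma_\ell^n}\big)\lesssim_M\sum_j\|u^{n-j}\|_{\Gamma_\ell^n}\big(\|v\|_{\Omega^n}+D_n(v)\big).
$$
The terms with starting values are functionals of norm at most $C_M\mathcal I(u_h)$. By (5.4) and (6.11), the other terms add only a contribution of the form $\Theta$ to the proof of Theorem 6.4.

In the proof of Theorem 6.5, the functions $\tau^{-1}\alpha(\zeta)u_I$, $u_I$ and $\nabla u_I$ are bounded, and the affected elements have total measure $O(h)$. The additional residual is therefore of order $h^kh^{1/2}$ in $\|\cdot\|_*$. ∎

The hypothesis holds, for example, for integration over any domain $\Omega_h^n$ that differs from $\Omega^n$ by a fraction $O(h^k)$ of each of these elements.

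## 7. Conclusion

Eulerian time stepping on unfitted meshes does not need physical diffusion. With a ghost penalty weighted by the square of the time discretization defect, it is stable for all sufficiently small $h$ and $\tau$, whatever their ratio. It converges with arbitrary order, uniformly down to hyperbolic systems, and uses only spatial integrals and a band of width $O(\tau+h)$.

The results have the following limits.

- The thresholds $M_0$ and $\gamma_0$ are not quantified, and we have not tested the method numerically.
- As usual for robust estimates, the error bound contains a Sobolev norm of the solution, which may grow as $\nu\to0$ if layers form. The stability estimate needs no such regularity.
- Geometry errors are treated as quadrature errors and only for $\Lambda=0$. Isoparametrically mapped spaces and topological changes are not covered.
- We do not know whether $k=r$ suffices for full order when $r$ is even and the transport is not material.

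## Appendix A. Selected proofs

*Proof of Lemma 5.5.* We omit the time index and write $s=s(v,v)$ and $f=K_hv$. The construction is of Whitney type. Outside $\Omega$ we have $\beta=(\beta_0+\rho^{2k})e^{-\phi/\ell}$, and on $\Gamma_{c\ell}$ we have $\beta\simeq\beta_0+\rho^{2k}$.

*Construction.* Let $x_i$ be the points of $\ell\mathbb Z^d$ with $\delta/8\le\phi(x_i)\le9\delta$, and let $B_i=B(x_i,2\ell)$. Let $\psi_i\in C_c^\infty(B_i)$ satisfy $|\nabla^j\psi_i|\lesssim\ell^{-j}$ and sum to one on
$$
G_1=\{\delta/5<\phi<17\delta/2\}.
$$
Let $x_i^*\in\Gamma$ be a point nearest to $x_i$, and let $q_i\in\mathcal P_k$ be the $L^2$ projection of $f$ on $B(x_i^*,2\ell)$. Set
$$
v^e=\sum_i\psi_iq_i,\qquad Ev=I_h\big(\chi v+(1-\chi)v^e\big).
$$

*Comparison of $f$ and $v^e$.* Let $\phi(x_i)\le3\delta/4$. Place balls $B_{i,t}$, $t=0,1,\dots$, of radius $2\ell$ along the segment from $x_i$ to $x_i^*$, in steps of length $\ell$ except possibly the last.

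By Lemma 5.1 and the Bramble–Hilbert lemma, the polynomial projections of $f$ on $B_{i,t}$ and $B_{i,t+1}$ differ by at most $C\ell^{k+1}[v]_{B_{i,t}^*}$ in $L^2(B_{i,t})$. Extrapolating this difference to $B_i$ costs a factor $C(1+t)^k$. Hence
$$
\sum_{j\le k+1}\ell^{j-k-1}|f-q_i|_{j,B_i}\lesssim\sum_t(1+t)^k[v]_{B^*_{i,t}} .
$$
Along the segment, $\phi$ decreases at unit speed, so $\beta(x_i)\lesssim e^{-t}\beta$ on $B_{i,t}^*$. For fixed $t$, each point lies in at most $C(1+t)^d$ of the balls $B^*_{i,t}$. On $G_2=\{\delta/5<\phi<2\delta/3\}$, Minkowski's inequality therefore gives
$$
\sum_{j\le k+1}\ell^{j-k-1}\|\beta^{1/2}\nabla^j(f-v^e)\|_{G_2}\lesssim\sum_t(1+t)^{k+d/2}e^{-t/2}s^{1/2}\lesssim s^{1/2}. \tag{A.1}
$$

*The seminorm of $v^e$.* If $B_i$ meets $B_{i'}$, then $|x_i^*-x_{i'}^*|\le20\delta$. Since $\Gamma$ is locally a Lipschitz graph, these two points are joined by a curve on $\Gamma$ of length at most $C\delta$. A chain of at most $CM$ balls along this curve gives
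$$
\|q_i-q_{i'}\|_{B_i}\lesssim M^{k+1}\ell^{k+1}[v]_{\Gamma_{c\ell}\cap B(x_i,C\delta)} .
$$
On $B_i\cap G_1$ we have $\nabla^{k+1}v^e=\nabla^{k+1}\sum_{i'}\psi_{i'}(q_{i'}-q_i)$. The balls $B(x_i,C\delta)$ overlap at most $CM^d$ times. On $G_1$, the weight $\beta$ is at most $e^{-M/5}$ times its value on $\Gamma$. Thus
$$
\|\beta^{1/2}\nabla^{k+1}v^e\|_{G_1}\lesssim M^{k+1+d/2}e^{-M/10}s^{1/2}\lesssim M^{-1}s^{1/2}. \tag{A.2}
$$

*The jumps of $Ev$.* On a facet patch $\omega_F$,
$$
Ev-\chi_Fv=I_h\big((\chi-\chi_F)(v-f)\big)+I_hH,\qquad H=(1-\chi)v^e+(\chi-\chi_F)f .
$$
On $B(x_F,2h)$ we have $|\chi-\chi_F|\lesssim h/\delta\le M^{-2}$. By the maximum norm bound in Lemma 5.1, the jump of the first term is at most $CM^{-2}[v]_{B(x_F,ch)}$.

By (5.3), the jump of the second term is bounded by $|H|_{k+1,B(x_F,2h)}$. Leibniz' rule gives
$$
|\nabla^{k+1}H|\lesssim(1-\chi)|\nabla^{k+1}v^e|+|\chi-\chi_F|\,|\nabla^{k+1}f|+\sum_{j=1}^{k+1}|\nabla^j\chi|\,|\nabla^{k+1-j}(f-v^e)| .
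$$
The last sum is supported in $G_2$, and $|\nabla^j\chi|\lesssim M^{-j}\ell^{-j}$. We square, multiply by $\beta(x_F)$ and sum over $F$. The three terms are bounded by $CM^{-2}s$, using (A.2), Lemma 5.1 and (A.1), respectively. ∎
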